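\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Conj}[Thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Ques}[Thm]{Question}
\numberwithin{equation}{section}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\len}{len}

\begin{document}

\title[Horofunctions of nilpotent groups]{Horofunction boundaries of \\ nilpotent groups of arbitrary class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bodart and Tashiro conjectured that a Cayley graph has countably many horofunctions if and only if the group is virtually abelian. We prove this for every Cayley graph of a two-generator nilpotent group or of a free nilpotent group. We also prove it for every finitely generated nilpotent group when the generating set is in general position. Neither result restricts the nilpotency class.
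\end{abstract}

\maketitle

\section{Introduction}

Algebraic properties of a group can often be read from a boundary on which it acts. The horofunction boundary $\partial(G,S)$, introduced by Gromov \cite{Gro81}, is available for every group $G$ with a finite symmetric generating set $S$. It consists of the pointwise limits of the functions
$$
h_y(x)=|x^{-1}y|-|y|
$$
as $y\to\infty$, where $|\cdot|$ is word length. Limits along geodesic rays are called \emph{Busemann points}.

The cardinality of this boundary already carries information. Karlsson observed that an infinite group with countable boundary has a finite index subgroup which maps onto $\bZ$ (see \cite{Kar21}). By work of Tointon and Yadin \cite{TY16}, Ron-George and Yadin \cite{RY26}, and Bodart, Ron-George and Yadin \cite{BRY}, the boundary is finite exactly when $G$ is virtually cyclic. The next case is the subject of the following conjecture.

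\begin{Conj}[{\cite[Conjecture 1(a)]{BT}}] \label{c:BT}
The boundary $\partial(G,S)$ is countable if and only if $G$ is virtually abelian.
\end{Conj}

The conjecture arose from the study of nilpotent groups. Boundaries of abelian groups were studied by Rieffel \cite{Rie02} and Develin \cite{Dev02}, and Walsh \cite{Wal11} classified the finite orbits of Busemann points of nilpotent groups. Bodart and Tashiro \cite[Theorems B and C]{BT} proved uncountability for the three-dimensional Heisenberg group with any generating set, and for the Cartan group (free nilpotent of rank two and class three) with its standard generators. The second result passes to Cayley graphs covering that of the Cartan group.

Our first theorem settles the conjecture for two-generator nilpotent groups, in all classes and for all generating sets.

\begin{Thm} \label{t:two}
Let $G$ be a finitely generated nilpotent group. Suppose that the abelianization of $G$ has rank at most two, or that $G$ is free nilpotent. Then, for every finite symmetric generating set $S$, the boundary $\partial(G,S)$ is countable if $G$ is virtually abelian, and has the cardinality of the continuum otherwise.
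\end{Thm}

For arbitrary nilpotent groups we need a condition on the generators. Let $\pi:G\to V=G^{\mathrm{ab}}\otimes\bR$ be the natural map. As in \cite{Wal11}, we consider the convex hull $P$ of $\pi(S)$.

\begin{Def}
We say that $S$ is in \emph{general position} if every edge of $P$ contains $\pi(s)$ for exactly two elements $s\in S$.
\end{Def}

This holds whenever the points $\pi(s)$ are distinct and no three are collinear. In particular, it holds for $S=A\cup A^{-1}$ when $\pi$ maps $A$ bijectively onto a basis of $V$, as for the standard generators of unitriangular groups.

\begin{Thm} \label{t:general}
Let $G$ be a finitely generated nilpotent group, and let $S$ be in general position. Then $\partial(G,S)$ is countable if $G$ is virtually abelian, and has the cardinality of the continuum otherwise.
\end{Thm}

We do not prove Conjecture \ref{c:BT} in full. Our uncountability results concern nilpotent groups only, and in rank at least three they leave out some generating sets.

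The main difficulty is that one cannot simply pass to a quotient of small class. Busemann points lift from quotients \cite[Section 1.3]{BT}, but no such lifting is known for other horofunctions, and the Heisenberg group has only countably many Busemann points \cite[Theorem A]{BT}. Both proofs therefore rest on a dichotomy. Either we find a continuum of inequivalent geodesic rays, or the algebra is restricted enough to produce horofunctions whose slopes along a cyclic subgroup fill an interval. For the latter we need no formula for the word metric, only a one-sided Lipschitz estimate on the slope.

The remainder of the paper is divided into four sections. Section \ref{s:prelim} gives two criteria for uncountability and treats virtually abelian groups. In Section \ref{s:general} we prove Theorem \ref{t:general}. In Section \ref{s:rays} we show that all Cayley graphs of two-generator nilpotent groups have a continuum of Busemann points, except possibly in the abelian and filiform cases. Section \ref{s:filiform} deals with the filiform case and completes the proof of Theorem \ref{t:two}.

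\section{Horofunctions and faces.} \label{s:prelim}

Since $\partial(G,S)$ is compact and metrizable, it has the cardinality of the continuum as soon as it is uncountable. For a word $\omega$ over $S$, we write $\len(\omega)$ for its length and $\omega(i)\in G$ for the value of its prefix of length $i$.

Fix a linear order on $S$. Call a word \emph{minimal} if it is lexicographically least among the geodesic words with the same value. Subwords of minimal words are minimal. Hence the set $\Sigma\subseteq S^{\bN}$ of infinite words whose prefixes are all minimal is closed and is preserved by the shift.

\begin{Lem} \label{l:lex}
Distinct elements of $\Sigma$ define distinct Busemann points. In particular, if $\Sigma$ is uncountable, there is a continuum of Busemann points.
\end{Lem}

\begin{proof}
Let $\omega\in\Sigma$ and $b=\lim_n h_{\omega(n)}$. For $s\in S$, we have $b(\omega(i)s)=-i-1$ if and only if, for all large $n$, some geodesic word for $\omega(i)^{-1}\omega(n)$ begins with $s$. The least such $s$ is the $(i+1)$-st letter of $\omega$. So $b$ determines $\omega$ letter by letter.
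\end{proof}

Our second criterion concerns slopes. Fix a free ultrafilter $\mathcal{U}$ on $\bN$. Suppose we are given $v\in S$ and, for each $\tau\in[0,\tau_0]$, a sequence $y_n(\tau)\to\infty$ in $G$. Define a horofunction $h_\tau$ and associated numbers by
\begin{equation} \label{e:sigma}
h_\tau=\lim_{\mathcal U}h_{y_n(\tau)},\qquad c_\tau(k)=h_\tau(v^k)+k,\qquad \sigma(\tau)=\limsup_{k\to\infty}\frac{c_\tau(k)}{k}.
\end{equation}
Note that $0\le c_\tau(k)\le 2k$ for $k\ge0$.

\begin{Lem} \label{l:slope}
Suppose that $\sigma(0)=0$, that $\sigma(\tau_0)>0$, and that for some $C$,
\begin{equation} \label{e:onesided}
\sigma(\tau')\le\sigma(\tau)+C(\tau'-\tau)\qquad(0\le\tau<\tau'\le\tau_0).
\end{equation}
Then $\sigma$ takes every value in $[0,\sigma(\tau_0)]$, so $\partial(G,S)$ is uncountable.
\end{Lem}

\begin{proof}
For $0<c\le\sigma(\tau_0)$ let $\tau_*=\inf\{\tau:\sigma(\tau)\ge c\}$. Applying \eqref{e:onesided} to the right of $\tau_*$ gives $\sigma(\tau_*)\ge c$, so $\tau_*>0$. Applying it to the left of $\tau_*$ gives $\sigma(\tau_*)\le c$.
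\end{proof}

We include the easier implication of Conjecture \ref{c:BT}. It comes from the piecewise linearity of word length, which goes back to Benson \cite{Ben83}.

\begin{Prop} \label{p:abelian}
If $G$ is virtually abelian, then $\partial(G,S)$ is countable.
\end{Prop}

\begin{proof}
Let $A\cong\bZ^d$ be a normal subgroup of finite index, and fix coset representatives, including $1$. For a representative $t$, consider the set of pairs $(a,n)\in A\times\bN$ such that $at$ is the value of a word of length $n$. This set is a homomorphic image of the regular language of paths from $A$ to $At$ in the Schreier graph. It is therefore semilinear \cite{Par66}, and hence definable in Presburger arithmetic \cite{GS66}.

It follows that for representatives $t,t'$, the relation $h_{at}(bt')=j$ is definable in the variables $(a,b,j)\in A\times A\times\bZ$. By quantifier elimination, these finitely many relations are Boolean combinations of linear congruences modulo some $M$ and of finitely many inequalities $\ell(a)\ge\ell'(b,j)$. Here $\ell$ and $\ell'$ are integer affine forms.

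Every horofunction is the limit along a sequence $a_nt$ for which $a_n\bmod M$ is constant and each $\ell(a_n)$ is constant or tends to $\pm\infty$. The horofunction is determined by $t$, this residue and these limits. There are countably many such data.
\end{proof}

From now on, $G$ is finitely generated, nilpotent and not virtually abelian. Its torsion subgroup is finite, and the quotient by it is a lattice in a simply connected nilpotent Lie group with Lie algebra $\fg$. This gives a map $\log:G\to\fg$. Dividing by the torsion subgroup changes word lengths by a bounded amount, so it does not affect $\sigma$. \emph{When verifying the hypotheses of Lemma \ref{l:slope}, we may therefore assume that $G$ is torsion-free.}

Let $(\fg_j)$ be the lower central series, let $V_j=\fg_j/\fg_{j+1}$, and let $L=\bigoplus_jV_j$ be the associated graded Lie algebra. Then $V_1=V$ and $V_2\ne0$, so $\dim V\ge2$.

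For an edge $F$ of $P$, put $S_F=S\cap\pi^{-1}(F)$. There is a homomorphism $\varphi:G\to\bR$ with $\varphi=1$ on $S_F$ and $\varphi<1$ on $S\setminus S_F$. Consequently every word over $S_F$ is geodesic, and every geodesic word with the same value is again a word over $S_F$.

\begin{Lem} \label{l:edge}
Some edge of $P$ has endpoints $p,q$ with $[p,q]\ne0$ in $V_2$.
\end{Lem}

\begin{proof}
The vertices span $V$, so some vertex $p$ satisfies $[p,V]\ne0$. The vectors $q-p$, with $q$ adjacent to $p$, also span $V$.
\end{proof}

\section{Generating sets in general position.} \label{s:general}

In this section we fix an edge $F$ as in Lemma \ref{l:edge}, together with $u,v\in S$ such that $\pi(u)=p$ and $\pi(v)=q$. Let $\fh$ be the Lie algebra generated by $X=\log u$ and $Y=\log v$. We distinguish two cases according to the class of $\fh$.

\begin{Prop} \label{p:corner}
If $\fh$ has class two, then $\partial(G,S)$ is uncountable.
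\end{Prop}

Here $G$ may have any class, and $S$ need not be in general position.

\begin{proof}
We apply Lemma \ref{l:slope} with $y_n(\tau)=u^{\lfloor\tau n\rfloor}v^n$ and $\tau_0=1$, assuming $G$ torsion-free. The \emph{excess} $E(g)=|g|-\varphi(g)$ is non-negative and subadditive. The element $z=uvu^{-1}v^{-1}$ commutes with $u$ and $v$, and $u^av^b=v^bu^az^{ab}$. Put
$$
x_n(k,m)=v^{-k}u^mv^n=u^mv^{n-k}z^{km}.
$$
Then $c_\tau(k)=\lim_{\mathcal U}E(x_n(k,\lfloor\tau n\rfloor))$.

For $d\ge1$ and $r\ge0$, write $r=jd+r_0$ with $0\le r_0<d$. We have
$$
v^dz^r=u^j(uv^{r_0}u^{-1}v^{d-r_0})u^{-j},\qquad u^dz^{-r}=v^j(vu^{r_0}v^{-1}u^{d-r_0})v^{-j}.
$$
Hence both elements have excess at most $2r/d+2$. The first bound gives $\sigma(\tau)\le2\tau$, and in particular $\sigma(0)=0$.

Next let $0<m<m'$, and put $l=\lceil km'/m\rceil$ and $r=lm-km'$. Then $l\ge k$ and $0\le r<m$, and
$$
x_n(k,m')=\big(u^{m'-m}z^{-r}\big)\cdot x_n(l,m)\cdot v^{l-k}.
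$$
Therefore
$$
E(x_n(k,m'))\le E(x_n(l,m))+\frac{2m}{m'-m}+2.
$$
Take $m=\lfloor\tau n\rfloor$ and $m'=\lfloor\tau'n\rfloor$ with $0<\tau<\tau'$. Passing to the limit first in $n$ and then in $k$, we get
$$
\sigma(\tau')\le\frac{\tau'}{\tau}\sigma(\tau)\le\sigma(\tau)+2(\tau'-\tau).
$$
Together with $\sigma(\tau')\le 2\tau'$, this proves \eqref{e:onesided}.

It remains to show that $\sigma(1)>0$. Choose a linear functional $\theta$ on $\fg$ with $\theta(\fg_3)=0$ and $\theta([X,Y])=1$. For every word we have
\begin{equation} \label{e:area}
\theta(\log(s_1\cdots s_N))=\sum_i\theta(\log s_i)+\frac12\sum_{i<j}\theta([\pi(s_i),\pi(s_j)]).
\end{equation}
Let $n\ge k$, and take a geodesic word for $x_n(k,n)$. Its excess $K$ is at most $2k$, its length is $O(n)$, and $O(K)$ of its letters lie outside $S_F$. All implied constants depend only on $(G,S)$ and our fixed choices. The remaining letters have images $a_ip+b_iq$ with $a_i,b_i\ge0$, where $\sum a_i=n+O(K)$ and $\sum b_i=n-k+O(K)$. Since $a_ib_j-b_ia_j\le a_ib_j$, formula \eqref{e:area} gives
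$$
\theta(\log x_n(k,n))\le\tfrac12n(n-k)+O((K+1)n).
$$
On the other hand, the formula for $x_n(k,n)$ gives
$$
\theta(\log x_n(k,n))=\tfrac12n(n-k)+kn+O(n).
$$
Hence $k=O(K+1)$, and $\sigma(1)>0$.
\end{proof}

\begin{Prop} \label{p:lacunary}
If $\fh$ has class at least three and $S_F=\{u,v\}$, then $\Sigma$ is uncountable.
\end{Prop}

\begin{proof}
After exchanging $u$ and $v$ if necessary, $\fh$ has a quotient of class three with basis $X$, $Y$, $Z=[X,Y]$, $W=[X,Z]$, in which $[Y,Z]=\kappa W$ for some $\kappa\in\bR$.

Put $v_t=u^tvu^{-t}$. A word over $\{u,v\}$ with $m$ letters $v$ and $T$ letters $u$ has value $v_{t_1}\cdots v_{t_m}u^T$, where $t_i$ counts the letters $u$ preceding the $i$-th letter $v$. Call a tuple of integers $0\le t_1\le\dots\le t_m$ \emph{rigid} if no other such $m$-tuple has the same product $v_{t_1}\cdots v_{t_m}$. In our quotient, the logarithm of this product is
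$$
mY+AZ+\tfrac12\Big(\sum_it_i^2+\kappa\sum_{i<j}(t_j-t_i)\Big)W,\qquad A=\sum_it_i.
$$
The expression in parentheses equals $A^2+\kappa(m-1)A-2D$, where
$$
D=\sum_{i<j}t_i(t_j+\kappa).
$$
So the product determines $A$ and $D$. In particular, every $1$-tuple is rigid. With $a=A-t_m$ we have
\begin{equation} \label{e:D}
|D-aA|\le a^2+m|\kappa|a,\qquad D\ge a\big(A/m-m|\kappa|\big).
\end{equation}

We claim that if $(t_1,\dots,t_{m-1})$ is rigid, then so is $(t_1,\dots,t_m)$ for all sufficiently large $t_m$. Let $(t_i')$ have the same product, and put $a'=A-t_m'$. As $t_m\to\infty$, the number $a$ is fixed and $D=aA+O(1)$. The second inequality in \eqref{e:D}, applied to $(t_i')$, shows that $a'$ stays bounded. The first then gives $|a-a'|A=O(1)$, so $a'=a$ for large $t_m$. Thus $t_m'=t_m$, and the claim follows by cancelling $v_{t_m}$.

Choosing between two admissible values at each step, we obtain a continuum of sequences $t_1<t_2<\cdots$ whose initial segments are all rigid. In the infinite word
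$$
u^{t_1}\,v\,u^{t_2-t_1}\,v\,u^{t_3-t_2}\,v\cdots,
$$
every prefix ending in $v$ is the unique geodesic word for its value. Indeed, a competing geodesic is a word over $\{u,v\}$ with the same number of each letter. Hence all these infinite words lie in $\Sigma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:general}]
The virtually abelian case is Proposition \ref{p:abelian}. Otherwise choose $F$ by Lemma \ref{l:edge}. General position gives $S_F=\{u,v\}$. We conclude by Proposition \ref{p:corner}, or by Proposition \ref{p:lacunary} and Lemma \ref{l:lex}.
\end{proof}

\section{Geodesic rays with irrational direction.} \label{s:rays}

We now allow arbitrary generating sets. We first sort two-generator graded Lie algebras into three types. The first two are the filiform algebras appearing in Vergne's classification \cite{Ver70}. We give a proof because we need a precise description of the third.

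Call $x\in V_1$ \emph{regular} if $[x,V_j]=V_{j+1}$ for all $j\ge1$.

\begin{Lem} \label{l:types}
Suppose that $\dim V_1=2$. There is a non-zero $w\in V_1$ for which one of the following holds, where $y_j=\ad(x)^{j-1}w$ for $x\in V_1\setminus\bR w$.
\begin{enumerate}
\item[(I)] Every $x\notin\bR w$ is regular.
\item[(II)] There are $r\ge2$ and $x_0\notin\bR w$ such that every $x\notin\bR w\cup\bR x_0$ is regular. For $x=x_0$, the elements $x_0,y_1,\dots,y_{2r},[w,y_{2r}]$ form a basis of $L$, we have $y_{2r+1}=0$, and $[w,y_j]=0$ for $j<2r$.
\item[(III)] There is $r\ge1$ such that for every $x\notin\bR w$ we have $V_j=\bR y_j$ for $2\le j\le2r$, we have $[y_i,y_j]=0$ for $i+j\le2r$, and $y_{2r+1},[y_r,y_{r+1}]$ form a basis of $V_{2r+1}$.
\end{enumerate}
If $\dim V_3=2$, then \textup{(III)} holds with $r=1$ for every non-zero $w$.
\end{Lem}

\begin{proof}
The last assertion is immediate. If $\dim V_3\le1$, choose $w\neq 0$ with $[w,V_2]=0$, and fix $x\notin\bR w$. If all the $y_j$ commute, then $V_j=\bR y_j$ for $j\ge2$ and (I) holds.

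Otherwise let $n$ be the least value of $i+j$ with $[y_i,y_j]\ne0$. By induction $V_j=\bR y_j$ for $2\le j<n$, and $V_n$ is spanned by $y_n$ and $z=[w,y_{n-1}]$. Applying $\ad(x)$ to the relations $[y_i,y_{n-1-i}]=0$ gives
\begin{equation} \label{e:alternate}
[y_i,y_{n-i}]=(-1)^{i-1}z.
\end{equation}
So $z\ne0$, and antisymmetry forces $n=2r+1$. Our choice of $w$ gives $r\ge2$. Replacing $x$ by $\alpha x+\beta w$ multiplies $y_j$ by $\alpha^{j-1}$ for $j<n$, and replaces $y_n$ by $\alpha^{n-2}(\alpha y_n+\beta z)$. Hence (III) holds if $y_n$ and $z$ are independent.

If they are dependent, then $y_n$ vanishes for exactly one direction $x_0$. Take $x=x_0$. To obtain (II), it suffices to show that $z$ is central. Since $r+2<n$, the element $w$ commutes with $y_r$ and $y_{r+1}$, and hence with $z$. Put $a_i=[y_i,y_{n+1-i}]$. Applying $\ad(x)$ to \eqref{e:alternate} gives $(-1)^{i-1}(a_i+a_{i+1})=[x,z]$. Summing over $1\le i\le r$ and using $a_1=a_{r+1}=0$, we get $r[x,z]=0$.
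\end{proof}

In type (III), a central coordinate measures how far a path strays from a given straight line. For the standard Cayley graph of the Cartan group, Bodart and Tashiro \cite{BT} obtained a continuum of Busemann points from rays following lines. In general, the leading part of this coordinate is a cost of Fuller type for a chain of integrators (see \cite{ZB94}). We extract rays using invariant measures, as in Mather's theory \cite{Mat91}.

\begin{Prop} \label{p:rays}
Let $F$ be an edge of $P$. Let $G\to Q$ be a homomorphism to a simply connected nilpotent Lie group whose graded Lie algebra is of type \textup{(III)}. Suppose that the induced map on abelianizations is injective on the span of $F$, and that the image of the relative interior of $F$ misses $\bR w$. Then $\Sigma$ is uncountable.
\end{Prop}

\begin{proof}
We identify $F$ with its image. Choose $x$ in its relative interior which is not a rational convex combination of points of $\pi(S_F)$. Write the points of $F$ as $\alpha x+\beta w$, and write $\pi(s)=\alpha_sx+\beta_sw$ for $s\in S_F$. Then $\alpha\ge0$ on $F$, and $\alpha$ vanishes at no more than one point of $F$. At such a point $\beta\ne0$.

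\emph{Step 1: coordinates.} Lift $x,w$ to elements $X,Y_1$ of the Lie algebra of $Q$. Put $Y_j=\ad(X)^{j-1}Y_1$ and $Z=-\frac12[Y_r,Y_{r+1}]$. Dividing by the $(2r+2)$-nd term of the lower central series and then by $Y_{2r+1}$, we may assume that $X,Y_1,\dots,Y_{2r},Z$ is a basis adapted to the lower central series, and that $[X,Y_{2r}]=0$. The elements $X,Y_{r+1},\dots,Y_{2r}$ span a subalgebra. If $K$ is the corresponding subgroup, every $g\in Q$ has a unique expression
$$
g=g_0\exp(\zeta Z)\exp(\xi_rY_r)\cdots\exp(\xi_1Y_1),\qquad g_0\in K.
$$
We regard $\xi_j$ and $\zeta$ as functions on $G$. Put $\|\xi\|=\max_j|\xi_j|^{1/j}$ and $\rho=\max(1,\|\xi\|)$. We claim that for $s\in S_F$,
\begin{equation} \label{e:steps}
\begin{aligned}
\xi_1(gs)&=\xi_1(g)+\beta_s,\\
\xi_j(gs)&=\xi_j(g)-\alpha_s\xi_{j-1}(g)+O(\rho(g)^{j-2})\qquad(2\le j\le r),\\
\zeta(gs)&=\zeta(g)+\alpha_s\xi_r(g)^2+O(\rho(g)^{2r-1}).
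\end{aligned}
\end{equation}

The increments of $\xi_j$ and $\zeta$ are polynomials in $\xi(g)$ and $\log s$. They vanish when $s=1$, and have weighted degrees at most $j$ and $2r+1$ respectively. Their terms of highest possible degree in $\xi(g)$ are therefore linear in $\pi(s)$, and can be computed infinitesimally in the graded group. There $y_1,\dots,y_r$ commute. Put $\eta=\sum_{j\le r}\xi_jy_j$. Right multiplication by $e^{tw}$ adds $t$ to $\xi_1$. For right multiplication by $e^{tx}$ we use $e^\eta e^{tx}=\exp(t\Ad(e^\eta)x)e^\eta$, where
$$
\Ad(e^\eta)x=x-\sum_{j\le r}\xi_jy_{j+1}-\tfrac12\xi_r^2[y_r,y_{r+1}].
$$
This proves \eqref{e:steps}. In particular, $\rho$ changes by $O(1)$ at each step.

Rescale time by $R$ and $\xi_j$ by $R^j$, and let $R\to\infty$. By \eqref{e:steps}, paths with steps in $S_F$ through a point with $\rho=O(R)$ subconverge locally uniformly to solutions of
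\begin{equation} \label{e:control}
\dot\xi_1=\beta,\qquad\dot\xi_j=-\alpha\xi_{j-1}\quad(2\le j\le r),\qquad\alpha(t)x+\beta(t)w\in F.
\end{equation}
The control $(\alpha,\beta)$ is the weak-$*$ limit of the discrete controls. Conversely, every measurable control with values in $F$ is such a weak-$*$ limit, since $F$ is the convex hull of $\pi(S_F)$.

\emph{Step 2: a path on which $\rho$ is bounded.} Use controls near $x$, and take $\int\alpha$ as the time parameter. Then \eqref{e:control} becomes a linear chain of integrators whose control ranges over a neighborhood of $0$. This system is controllable, so a neighborhood of the origin can be steered to the origin in bounded time. By scaling, the same is true of $\{\|\xi\|\le1\}$.

By compactness there are thus $R_0$ and $M$ with the following property. If $\rho(g)=R\ge R_0$, then some word over $S_F$ of length at most $MR$ leads from $g$ to a point with $\rho\le R/2$. Starting at $1$, we take arbitrary steps in $S_F$ while $\rho<R_0$, and follow such a word when $\rho\ge R_0$. This gives an infinite path $(g_n)$ with
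\begin{equation} \label{e:bounded}
\rho(g_n)=O(1),\qquad\zeta(g_n)=O(n).
\end{equation}

\emph{Step 3: all geodesics to $g_n$ are bounded on average.} Let $\omega=s_1\cdots s_n$ be a geodesic word for $g_n$. It is a word over $S_F$. We show that, uniformly in $\omega$,
\begin{equation} \label{e:average}
\sum_{i<n}\rho(\omega(i))^{2r}=O(n).
\end{equation}
Set $f(i)=\rho(\omega(i))^r$ and $a(i)=\alpha_{s_{i+1}}|\xi_r(\omega(i))|$ for $0\le i<n$, and extend both by zero. Let $\mathcal M$ be the centered Hardy--Littlewood maximal operator on $\bZ$. We claim that for every $\varepsilon>0$ there is $C$, independent of $n$ and $\omega$, such that
\begin{equation} \label{e:maximal}
f(i)\le\varepsilon\mathcal Mf(i)+C\mathcal Ma(i)+C\qquad(0\le i<n).
\end{equation}

If not, there is a sequence of words and times $i$ with $R=\rho(\omega(i))\to\infty$, with $\mathcal Mf(i)\le R^r/\varepsilon$, and with $\mathcal Ma(i)=o(R^r)$. Rescaling around $i$, we obtain a solution of \eqref{e:control} on a closed interval $J\ni0$ with $\|\xi(0)\|=1$. By \eqref{e:bounded}, it vanishes at each finite endpoint of $J$. Moreover,
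\begin{equation} \label{e:limit}
\alpha\xi_r=0\ \text{ a.e.},\qquad\frac1{2T}\int_{J\cap[-T,T]}\|\xi\|^r\le\frac1\varepsilon\quad\text{for all }T>0.
\end{equation}
A locally Lipschitz function has zero derivative almost everywhere on its zero set. So \eqref{e:control} shows successively that $\xi_r,\xi_{r-1},\dots,\xi_1$ vanish almost everywhere on $\{\alpha>0\}$. Let $I$ be the component of $\{\xi\ne0\}$ containing $0$. Then $\alpha=0$ almost everywhere on $I$, so $\xi_1$ is affine with non-zero slope on $I$. If $I$ is bounded, $\xi_1$ vanishes at both of its endpoints, which is impossible. If $I$ is unbounded, the second condition in \eqref{e:limit} fails. This proves \eqref{e:maximal}.

Since $\mathcal M$ is bounded on $\ell^2(\bZ)$, a small choice of $\varepsilon$ gives $\|f\|_2^2\le C(\|a\|_2^2+n)$. The numbers $\alpha_s$ are non-negative and bounded, so \eqref{e:steps} and \eqref{e:bounded} yield
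$$
\|a\|_2^2\le C\sum_{i<n}\alpha_{s_{i+1}}\xi_r(\omega(i))^2\le C'n+C'\sum_{i<n}\rho(\omega(i))^{2r-1}.
$$
Young's inequality absorbs the last sum into $\|f\|_2^2$, and \eqref{e:average} follows.

\emph{Step 4: an invariant measure.} Let $\omega_n$ be the minimal word for $g_n$, extended arbitrarily to an element of $S_F^{\bN}$. Write $\vartheta$ for the shift. By \eqref{e:average}, the probability measures
$$
\frac1n\sum_{i<n}\delta_{(\vartheta^i\omega_n,\ \xi_1(\omega_n(i)))}
$$
on $S_F^{\bN}\times\bR$ are tight. A weak limit $\nu$ is supported on $\Sigma\times\bR$. It is invariant under the map $(s_1s_2\cdots,t)\mapsto(s_2s_3\cdots,t+\beta_{s_1})$.

Suppose that $\Sigma$ is countable. Then $\nu(\{\omega\}\times\bR)>0$ for some $\omega$. By Poincar\'e recurrence, $\omega=(s_1\cdots s_m)^\infty$ is periodic. Put $b=\sum_{i\le m}\beta_{s_i}$. Invariance gives $\nu(\{\omega\}\times(B+b))\ge\nu(\{\omega\}\times B)$ for every Borel set $B$. Since $\nu$ is finite, $b=0$. But then $\frac1m\sum_{i\le m}\pi(s_i)$ lies in $F\cap\bR x=\{x\}$, contrary to the choice of $x$.
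\end{proof}

\begin{Thm} \label{t:busemann}
Suppose that $\dim V=2$ and $L$ is of type \textup{(III)}, or that $G$ is a non-abelian free nilpotent group of class at least three. Then every Cayley graph of $G$ has a continuum of Busemann points.
\end{Thm}

\begin{proof}
In the first case $P$ has at least four edges, and $\bR w$ meets the relative interiors of at most two. Let $F$ be another edge, and let $Q=\exp\fg$.

In the second case let $F$ be any edge, and choose a linear map $V\to\bR^2$ which is injective on its span. By freeness, this map is induced by a homomorphism to the free nilpotent Lie group $Q$ of rank two and class three. By Lemma \ref{l:types}, we may take $w$ parallel to the image of $F$.

In both cases Proposition \ref{p:rays} and Lemma \ref{l:lex} apply.
\end{proof}

\section{Filiform groups and isoperimetric paths.} \label{s:filiform}

It remains to treat types (I) and (II). We will use Lemma \ref{l:slope}, so we assume that $G$ is torsion-free. We first need to change the value of a long word by a prescribed amount at small cost. Corrections of this kind in class two appear in work of Stoll \cite{Sto98}. The scaling is that of Pansu's asymptotic cone \cite{Pan83}.

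Choose complements of $\fg_{j+1}$ in $\fg_j$, identifying $\fg$ with $L$ as a vector space, and fix a norm on $L$. For a sequence $(g_n)$ in $G$, put
$$
[g_n]_i=\sum_jn^{i-j}(\log g_n)_j\in L.
$$
For $i\ge1$, say that $(g_n)$ has \emph{order} $i$ if $[g_n]_i$ is bounded and $\log g_n\in\fg_i$ for large $n$. We use three elementary facts.
\begin{enumerate}
\item[(a)] For sequences of order $i$, we have $[g_ng_n']_i=[g_n]_i+[g_n']_i+O(1/n)$. This follows from the Baker--Campbell--Hausdorff formula.
\item[(b)] A sequence of order $i$ with $[g_n]_i=O(1/n)$ has order $i+1$. This holds because $G\cap\exp\fg_i$ projects onto a lattice in $V_i$.
\item[(c)] Conjugation by $s\in S$ acts on $[\,\cdot\,]_i$ as $I+n^{-1}\ad(\pi(s))+O(n^{-2})$, where the bracket is that of $L$.
\end{enumerate}

Let $\gamma:[0,T]\to V$ be a piecewise linear path starting at $0$. Define operators $A(t)$ on $L$ by $A(0)=I$ and $\dot A=A\circ\ad(\dot\gamma)$. We call $\gamma$ \emph{spanning} if the subspaces $A(t)V_1$ together span $L$. In the language of sub-Riemannian geometry, this says that $\gamma$ is not abnormal.

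We say that words $\omega_n$ \emph{converge} to $\gamma$ if $\len(\omega_n)/n\to T$ and the paths $t\mapsto n^{-1}\pi(\omega_n(\lfloor nt\rfloor))$ converge uniformly to $\gamma$. By (c), conjugation by $\omega_n(\lfloor nt\rfloor)$ then converges uniformly to $A(t)$ in the coordinates $[\,\cdot\,]_i$.

\begin{Prop} \label{p:insert}
Let $\gamma$ be spanning. There are constants $C,C'$ with the following property. If the words $\omega_n$ converge to $\gamma$, and $(g_n)$ has order $1$ with $\limsup_n\|[g_n]_1\|\le K$, then
$$
|g_n\omega_n|\le\len(\omega_n)+CK+C'
$$
for all large $n$. One may bound $C$ in terms of the norms of the coordinate functionals of any basis of $L$ of the form $\{A(t_l)\pi(s_l)\}$ with $s_l\in S$.
\end{Prop}

\begin{proof}
Inserting a word for $q\in G$ after the $j$-th letter of $\omega$ multiplies its value on the left by $\omega(j)q\,\omega(j)^{-1}$. Several insertions multiply it by the ordered product $g'$ of these conjugates. If $\omega'$ is the new word, then $g\omega=(gg'^{-1})\omega'$, and we call $gg'^{-1}$ the remaining error. Insertions whose total length is bounded in $n$ preserve convergence to $\gamma$.

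First choose a basis as in the statement, and let $a_l$ be the integer parts of the coordinates of $[g_n]_1$. Insert $s_l^{a_l}$ at time $\lfloor nt_l\rfloor$. This costs $CK+O(1)$ letters. By (a), the remaining error has order $1$, and for large $n$ its norm is bounded by a constant depending only on $\gamma$.

It now suffices to turn an error of order $i$ into an error of order $i+1$, with the cost and the new norm bounded in terms of $\gamma$ and the old norm. After finitely many such steps the error is trivial.

Put $L_{>i}=\bigoplus_{j>i}V_j$. We claim that for every $i\geq 1$, the vectors
$$
\dot A(t)X=A(t)[\dot\gamma(t),X]\qquad(X\in V_i)
$$
span $L_{>i}$. Suppose that the spaces $A(t)V_i$ span $V_i\oplus L_{>i}$, as they do for $i=1$. The derivatives lie in $L_{>i}$, and $A(t)X-X$ is an integral of them, so they span $L_{>i}$. They also lie in the spaces $A(t)V_{i+1}$, which gives the hypothesis for $i+1$. The claim follows by induction.

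Let $(g_n)$ now denote an error of order $i$. Inserting an element of $G\cap\exp\fg_i$ of bounded length at time $0$, we may assume that $[g_n]_i\in L_{>i}$. By the claim, there are elements $q_l\in G\cap\exp\fg_i$ with images $X_l\in V_i$, and times $t_l$ interior to linear pieces of $\gamma$, such that the vectors $\dot A(t_l)X_l$ form a basis of $L_{>i}$. The map
$$
\Phi\big((t'_l)_l\big)=\sum_l\big(A(t'_l)X_l-A(t_l)X_l\big)
$$
is a diffeomorphism from a neighborhood of $(t_l)_l$ onto a neighborhood of $0$ in $L_{>i}$.

Define $\Phi_n$ in the same way, replacing $A(t)X_l$ by the piecewise linear function whose value at $t=j/n$ is $[\omega_n(j)q_l\,\omega_n(j)^{-1}]_i$. These maps take values in $L_{>i}$. By (c), they are uniformly Lipschitz and converge uniformly to $\Phi$. By Brouwer's theorem, their images contain a fixed ball around $0$ for all large $n$.

Choose an integer $N$, depending only on this ball and on the norm bound, and times $t'_l$ with $N\Phi_n((t'_l)_l)=[g_n]_i$. Insert $q_l^N$ at time $\lfloor nt'_l\rfloor$ and $q_l^{-N}$ at time $\lfloor nt_l\rfloor$. By (a), the resulting product $g_n'$ satisfies $[g_n']_i=[g_n]_i+O(1/n)$. By (b), the remaining error has order $i+1$, with the required bound.
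\end{proof}

Now suppose that $\dim V=2$. Let $p_1,\dots,p_{2N}$ be the vertices of $P$ in counterclockwise order, and measure lengths in the norm with unit ball $P$. We use Busemann's isoperimetric theorem \cite{Bus47}, in the form for signed area (see \cite{Ber94}). It provides $\kappa>0$ and $\ell_1,\dots,\ell_{2N}>0$ with $\sum\ell_ip_i=0$ such that every closed Lipschitz curve satisfies
\begin{equation} \label{e:iso}
(\text{length})^2\ge\kappa\cdot(\text{signed area}).
\end{equation}
For a non-constant curve, equality holds exactly when it traverses once a translate of a positive dilate of the polygon $\Pi_0$ with successive sides $\ell_1p_1,\dots,\ell_{2N}p_{2N}$.

\begin{Prop} \label{p:filiform}
If $\dim V=2$ and $L$ is of type \textup{(I)} or \textup{(II)}, then $\partial(G,S)$ is uncountable.
\end{Prop}

\begin{proof}
For $0\le\tau\le\tau_0=\ell_1/2$, let $\gamma_\tau$ be the unit speed path with successive sides
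$$
\tau p_1,\ \ell_2p_2,\ \dots,\ \ell_{2N-1}p_{2N-1},\ \tfrac12\ell_{2N}p_{2N}.
$$

\emph{Step 1: the paths are spanning.} Every vertex of $P$ is parallel to a side of $\gamma_0$. If some vertex $p$ is regular, then $\gamma_0$ is spanning, because the spaces $e^{t\ad(p)}V_1$ span $L$ as $t$ ranges over any interval.

Otherwise we are in type (II), we have $N=2$, and the vertices lie on $\bR x_0$ and $\bR w$. Choose the cyclic numbering and rescale $x_0$ so that $p_2=x_0$. Then $p_3\in\bR w$ and $p_4=-x_0$. Multiply all the operators $A(t)$ on the left by the inverse of their value at the end of the side $\ell_2p_2$. That side then contributes the span of $x_0,y_1,\dots,y_{2r}$. The last side contributes vectors $e^{a\ad(w)}e^{-t\ad(x_0)}w$ with $a\ne0$ and $t>0$. Their component in $V_{2r+1}$ is
$$
\frac{a(-t)^{2r-1}}{(2r-1)!}[w,y_{2r}]\ne0.
$$
So $\gamma_0$ is spanning in this case as well.

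Applying $e^{\tau\ad(p_1)}$ to a basis furnished by $\gamma_0$ gives one furnished by $\gamma_\tau$. Hence every $\gamma_\tau$ is spanning, and the constant $C$ of Proposition \ref{p:insert} can be chosen independently of $\tau$.

\emph{Step 2: a lower bound.} Choose $u_i\in S$ with $\pi(u_i)=p_i$. In \eqref{e:sigma} take $v=u_2$ and
$$
y_n(\tau)=u_1^{\lfloor\tau n\rfloor}u_2^{\lfloor\ell_2n\rfloor}\cdots u_{2N-1}^{\lfloor\ell_{2N-1}n\rfloor}u_{2N}^{\lfloor\ell_{2N}n/2\rfloor}.
$$
Let $b_n(\tau)$ be the length of this word. Fix $k\ge0$, and put $x_n(\tau)=v^{-k}y_n(\tau)$. We claim that there are $c,C_1>0$, independent of $k$ and $\tau$, such that for large $n$,
\begin{equation} \label{e:lower}
|x_n(\tau)|\ge b_n(\tau)-k+c\tau k-C_1.
\end{equation}

Delete $k$ letters $u_2$ from the word defining $y_n(\tau)$, and project the resulting path to $V$. It ends at $\pi(x_n(\tau))$. Close it by a segment in direction $p_{2N}$ followed by a segment in direction $p_1$. This gives a polygon $\Pi$ with sides $(\ell_in+O(k+1))p_i$, whose length we denote by $\Lambda$. On closed polygons with these side directions, the difference of the two sides of \eqref{e:iso} is a quadratic form in the side lengths. It has a local minimum, with value $0$, at $(\ell_i)$. Hence
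$$
\kappa\cdot\operatorname{area}(\Pi)=\Lambda^2-O((k+1)^2).
$$

Project the word $v^{-k}y_n(\tau)$ and close it by the same two segments. Its signed area exceeds that of $\Pi$ by $k\lfloor\tau n\rfloor\det(p_1,p_2)$, and $\det(p_1,p_2)>0$. Finally, project a geodesic word for $x_n(\tau)$ and close it in the same way. Call this curve $\Gamma_n$, and its length $\Lambda'$. By \eqref{e:area}, the signed areas of the last two curves differ by $O(n)$, with a constant independent of $k$ when $n\ge k$. So \eqref{e:iso} gives
$$
\Lambda'^2\ge\Lambda^2+\kappa k\lfloor\tau n\rfloor\det(p_1,p_2)-O(n)-O((k+1)^2).
$$
Now $\Lambda'-\Lambda=|x_n(\tau)|-b_n(\tau)+k$ is at most $2k$, and $\Lambda/n\to\sum\ell_i$. Dividing by $\Lambda+\Lambda'$ proves \eqref{e:lower}.

With $k=0$ we get $b_n(\tau)-C_1\le|y_n(\tau)|\le b_n(\tau)$. Thus \eqref{e:lower} gives $\sigma(\tau)\ge c\tau$. Since $|x_n(0)|\le b_n(0)-k$, we also get $\sigma(0)=0$.

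\emph{Step 3: the one-sided estimate.} For fixed $k$, every subsequential limit of $n^{-1}\Gamma_n$ has length at most that of $\Pi_0$, and has the same signed area. It is therefore a translate of $\Pi_0$. The two closing segments contain the corner between the sides in directions $p_{2N}$ and $p_1$, and this determines the translate. Hence geodesic words for $x_n(\tau)$ converge to $\gamma_\tau$.

Let $\tau<\tau'$ and $d=\lfloor\tau'n\rfloor-\lfloor\tau n\rfloor$. Then
$$
x_n(\tau')=u_1^d\,g_n\,x_n(\tau),\qquad g_n=u_1^{-d}v^{-k}u_1^dv^k.
$$
By (a) and (c), the sequence $(g_n)$ has order $1$ and
$$
[g_n]_1\longrightarrow k\big(p_2-e^{-(\tau'-\tau)\ad(p_1)}p_2\big).
$$
This vector has norm $O(k(\tau'-\tau))$. Proposition \ref{p:insert} now gives, for large $n$,
$$
|x_n(\tau')|\le d+|x_n(\tau)|+Ck(\tau'-\tau)+C'.
$$
Here $C$ is independent of $k,\tau,\tau'$, and $C'$ is independent of $k$. Since $|y_n(\tau')|\ge|y_n(\tau)|+d-C_1$, we conclude that
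$$
c_{\tau'}(k)\le c_\tau(k)+Ck(\tau'-\tau)+C'+C_1.
$$
Dividing by $k$ gives \eqref{e:onesided}, and Lemma \ref{l:slope} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:two}]
By Proposition \ref{p:abelian}, we may assume that $G$ is not virtually abelian, so that $\dim V\ge2$. If $\dim V=2$, we apply Lemma \ref{l:types}. Types (I) and (II) are covered by Proposition \ref{p:filiform}, and type (III) by Theorem \ref{t:busemann}. If $G$ is free nilpotent, we apply Proposition \ref{p:corner} in class two and Theorem \ref{t:busemann} in higher class.
\end{proof}

The proof of Theorem \ref{t:general} uses only one edge. So in any nilpotent counterexample to Conjecture \ref{c:BT}, every edge with non-commuting endpoints must carry at least three generators, and any two generators over its endpoints must generate a group of class at least three. A positive answer to the following question would rule out such examples.

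\begin{Ques}
Let $u,v\in S$ lie over the endpoints of an edge as in Lemma \ref{l:edge}. Do the elements $u^mv^n$, as $m,n\to\infty$, always accumulate at uncountably many horofunctions?
\end{Ques}

\end{document}
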